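\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ball}{Ball}
\newcommand{\Cc}{\mathfrak{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rest}{\mathord{\restriction}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{fact}[defi]{Fact}
\newtheorem{que}[defi]{Question}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rk}[defi]{Remark}

\title{Non-forking restrictions of simple and dp-minimal types}
\author{Claude}
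\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which properties of a type pass to its restriction to a set over which
it does not fork. We show that simplicity does not, giving a negative answer,
for arbitrary theories, to a problem of Chernikov. The type may be simple of
rank one while its restriction has the strict order property or TP$_2$. Unlike
for NIP types, adding a Morley sequence to the base does not help. We also show
that a dp-minimal counterexample always requires a linear order: a theory with
an unstable dp-minimal type interprets an infinite linear order, with no
tameness assumption on the theory. Thus dp-minimality is preserved in every
theory which interprets no such order.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question, in which $\mathsf P$ is a
classification-theoretic property of types and the ambient theory is arbitrary.

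\begin{que}\label{question}
Suppose that $p\in S(B)$ has $\mathsf P$ and does not fork over $A\subseteq B$.
Must $p\rest A$ have $\mathsf P$?
\end{que}

For stability the answer is yes. Hasson and Onshuus \cite{HOstable} proved this
in rosy theories, and Adler, Casanovas and Pillay \cite{ACP} proved it in
general. For NIP the answer is no. Estevan and Kaplan \cite{EK} built an
inp-minimal theory of trees in which a dp-minimal type has a non-forking
restriction with IP. They also showed that NIP and dp-rank are recovered once a
Morley sequence is added to $A$, and they asked for classes of theories in which
no such addition is needed. The question for simplicity was raised by Chernikov
\cite[Problem 6.6]{Ch}. Simple types were studied further in \cite{SimAmalg},
under the assumption that the theory is NTP$_2$.

We show that for simple types the answer is negative, and that the analogue of
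the theorem on Morley sequences also fails. The following is Corollary
\ref{cor:simple}.

\begin{theoA}
There is an $\omega$-categorical theory in a finite language with the following
property. For every small set $A$ there is a global $A$-invariant type $p$ which
is simple, and such that $p\rest AI$ is not simple for any Morley sequence $I$
generated by $p$ over $A$. In particular $p\rest A$ is not simple. The theory
can be chosen so that $p\rest AI$ has SOP, or so that it has TP$_2$.
\end{theoA}

Here $A$ may be a model, and when $A=\emptyset$ the type $p$ is definable over
$\emptyset$. The theory has TP$_2$, so the example says nothing about NTP$_2$
theories. It is a variant of the parametrized Fra\"iss\'e limits of Chernikov
and Ramsey \cite{CR}, which go back to Shelah's theory of parametrized
equivalence relations. As in \cite{EK}, the construction takes an arbitrary
Fra\"iss\'e class and places it where the global type cannot see it.

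Our second result concerns the type in the example of \cite{EK}, which lives on
a chain of a tree. A counterexample for NIP must have SOP, so it must define a
partial order with infinite chains. We show that a dp-minimal counterexample
must in fact interpret a \emph{linear} order. The following combines Theorem
\ref{the:line} and Corollary \ref{cor:preservation}.

\begin{theoB}
Let $T$ be any theory. If $T$ has an unstable dp-minimal type, then $T$
interprets an infinite linear order. Consequently, if $T$ interprets no infinite
linear order and $p\in S(B)$ is dp-minimal and does not fork over $A$, then
$p\rest A$ is stable and dp-minimal.
\end{theoB}

The closest earlier work assumes that the whole theory is NIP. Simon
\cite{SimLin} found a $\bigvee$-definable linear quasi-order in every unstable
NIP theory, and hence an interpretable linear order in the $\omega$-categorical
case. Interpretable orders were obtained for unstable structures definable in
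o-minimal theories in \cite{HOomin}, and for unstable weakly VC-minimal theories
in \cite{GL}. For Question \ref{question} we need a statement about a single
type in a theory with IP. Our first step, which orders the elements that can be
inserted into an indiscernible sequence, is inspired by \cite{SimLin}. The main
work is to pass from that order to a definable one. For this we use minimal
flows of types, as introduced in model theory by Newelski \cite{New}.

We do not settle the question of Simon, recorded in \cite{EK}, whether there is
a rosy counterexample for NIP. Our proof of Theorem B also applies only to
dp-rank one.

Section \ref{sec:prelim} collects the facts we use. Theorem B is proved in
Section \ref{sec:results} and Theorem A in Section \ref{sec:examples}; these two
sections are independent. Section \ref{sec:open} lists some questions.

Throughout, $T$ is a complete theory with monster model $\Cc$. Definable means
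definable with parameters, and we use imaginaries freely. We write $\varphi^1$
for $\varphi$ and $\varphi^0$ for $\neg\varphi$, and we identify formulas with
the sets they define.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stable, NIP and simple types}

Let $\pi(x)$ be a partial type. It is \emph{unstable} if there are a formula
$\varphi(x,y)$, realizations $(a_i)_{i<\omega}$ of $\pi$ and tuples
$(b_j)_{j<\omega}$ such that $\varphi(a_i,b_j)$ holds iff $i<j$. It has
\emph{IP} if some formula shatters an infinite set of realizations of $\pi$.
Equivalently, the realizations of $\pi$ shatter an infinite set of parameters.

\begin{defi}[\cite{Ch}]
The type $\pi(x)$ is \emph{simple} if there are no $\varphi(x,y)$, $k<\omega$
and $(b_\eta)_{\eta\in\omega^{<\omega}}$ such that:
\begin{enumerate}
\item $\{\varphi(x,b_{\eta i}):i<\omega\}$ is $k$-inconsistent for every
$\eta\in\omega^{<\omega}$;
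\item $\pi(x)\cup\{\varphi(x,b_{\eta\rest n}):n<\omega\}$ is consistent for
every $\eta\in\omega^\omega$.
\end{enumerate}
\end{defi}

Every extension of a simple type is simple.

\begin{fact}\label{fac:stable}
If $p\in S(B)$ is stable and does not fork over $A\subseteq B$, then $p\rest A$
is stable \cite{ACP}. Moreover, $p\rest A$ has the same dp-rank as any global
extension of $p$ which does not fork over $A$ \cite[Sections 3.3 and 3.4]{EK}.
\end{fact}

\begin{fact}[{\cite[Lemma 6.7.9]{Ho}}]\label{fac:tree}
Let $R\subseteq P\times Q$. Suppose that for every $n$ there are
$(x_\eta)_{\eta\in 2^{<n}}$ in $P$ and $(z_\nu)_{\nu\in 2^n}$ in $Q$ such that
$R(x_{\nu\rest i},z_\nu)$ holds iff $\nu(i)=1$. Then for every $n$ there are
$x_1,\dots,x_n\in P$ and $z_1,\dots,z_n\in Q$ such that $R(x_s,z_t)$ holds iff
$s<t$.
\end{fact}

\begin{rk}\label{rem:order}
Suppose that $(a_t)_{t\in\Q}$ is indiscernible over $A$ but not totally
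indiscernible over $A$. Then transposing two adjacent entries changes the type
of some increasing tuple. Add the other entries of this tuple to $A$ and pass to
a suitable interval of $\Q$. We obtain a formula $\theta$ over $A$ such that
$\theta(a_s,a_t)$ holds iff $s<t$.
\end{rk}

\subsection{Dp-minimal types}

A partial type $\pi$ over $A$ is \emph{dp-minimal} if for any two infinite
sequences which are mutually indiscernible over $A$, and any $b\models\pi$, one
of the two is indiscernible over $Ab$. This does not change when $A$ is enlarged
\cite[Lemma 4.14]{Sim}, and it implies that $\pi$ is NIP.

\begin{lem}\label{lem:three}
Let $\pi$ be dp-minimal over $A$, let $b\models\pi$, and let $I_1,I_2,I_3$ be
infinite and mutually indiscernible over $A$. If $I_2$ is not indiscernible over
$Ab$, then $I_1$ and $I_3$ are mutually indiscernible over $Ab$.
\end{lem}

\begin{proof}
Apply dp-minimality to $I_1,I_2$ over $AI_3$, and to $I_2,I_3$ over $AI_1$.
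\end{proof}

\subsection{Lines}

A \emph{line} on a type-definable set is a relatively definable total preorder
with infinitely many classes. A line on a definable set gives an interpretable
infinite linear order.

\begin{rk}\label{rem:line}
The axioms of a total preorder are universal. So by compactness, if a
type-definable set $Z$ carries a line and $D\supseteq Z$ is definable, then some
definable set between $Z$ and $D$ carries a line.
\end{rk}

\begin{lem}\label{lem:incomparable}
Let $\mathcal H$ be a definable family of sets containing an infinite chain
under inclusion. Suppose that each member is incomparable with at most $k$
members. Then $\mathcal H$ carries a line.
\end{lem}

\begin{proof}
Let $H^\downarrow=\{E\in\mathcal H:E\subseteq H\}$. If $H\subseteq H'$, then
$H^\downarrow\setminus H'^\downarrow$ is empty. If $H$ and $H'$ are
incomparable, then every member of $H^\downarrow\setminus H'^\downarrow$ is
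incomparable with $H'$. So in all cases one of the two differences has size at
most $k$. Hence the relation
\[
H\preceq H'\iff
|H^\downarrow\setminus H'^\downarrow|\le|H'^\downarrow\setminus H^\downarrow|
\]
is definable and total, and $H\subsetneq H'$ implies $H\prec H'$.

For transitivity, let $P,Q,R$ be the down-sets of $H\preceq H'\preceq H''$. Then
$P\setminus Q$ and $Q\setminus R$ are finite, and so is $P\setminus R$. If
$R\setminus P$ is infinite we are done. Otherwise all six differences are
finite, and $|R\setminus P|-|P\setminus R|$ is the sum of the two corresponding
non-negative numbers for $(P,Q)$ and $(Q,R)$.
\end{proof}

\section{Preservation results}\label{sec:results}

The main result of this section is the following.

\begin{theo}\label{the:line}
Let $\pi(x)$ be an unstable dp-minimal partial type in an arbitrary theory. Then
every definable set containing $\pi(\Cc)$ has a definable subset which carries a
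line.
\end{theo}

Until the end of Section \ref{sec:split} we assume that $\pi$ is over $A$ and
that $D_0\supseteq\pi(\Cc)$ is a counterexample. By Remark \ref{rem:line},
\begin{equation}\tag{H}\label{H}
\text{no type-definable subset of $D_0$ carries a line.}
\end{equation}
We will show that a single indiscernible sequence can be made to vary in
arbitrarily many disjoint parts of $\pi$. This contradicts dp-minimality.

\subsection{Configurations}

Take an indiscernible sequence of realizations of $\pi$ witnessing instability.
It is not totally indiscernible, since $\pi$ is NIP. By Remark \ref{rem:order}
we may enlarge $A$ and fix a formula $\varphi(x,y)$ over $A$ which orders some
$A$-indiscernible sequence of realizations of $\pi$.

Given parameters $c_1,\dots,c_N$ and $\varepsilon_1,\dots,\varepsilon_N\in\{0,1\}$,
put
\[
M_i(x)=\bigwedge_{j\le i}\varphi(x,c_j)^{\varepsilon_j},\qquad
C_i(x)=M_{i-1}(x)\wedge\neg M_i(x).
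\]
We say that $x$ \emph{separates} $y$ and $y'$ if exactly one of $\varphi(x,y)$
and $\varphi(x,y')$ holds.

\begin{defi}\label{def:conf}
An \emph{$N$-configuration} consists of such $c_i,\varepsilon_i$ and a sequence
$(a_t)_{t\in\Q}$ of realizations of $\pi$, indiscernible over $Ac_1\dots c_N$,
such that:
\begin{enumerate}
\item for all $1\le i\le N$ and $s<t$, some realization of $\pi$ in $C_i$
separates $a_s$ and $a_t$;
\item for every $t$ there is $x\models\pi$ in $M_N$ such that $\varphi(x,a_s)$
holds iff $s>t$.
\end{enumerate}
\end{defi}

By the choice of $\varphi$, there is a $0$-configuration.

\begin{lem}\label{lem:bounded}
For some $N$ there is no $N$-configuration.
\end{lem}

\begin{proof}
Suppose not. In each configuration keep those $c_i$ which have the more frequent
sign. By compactness and extraction, we get a sign $\varepsilon$ and
$A$-mutually indiscernible sequences $(c_i)_{i<\omega}$ and $(a_t)_{t<\omega}$
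with the following property. For all $i$ and $s<t$, some $x\models\pi$ separates
$a_s$ and $a_t$, satisfies $\varphi(x,c_j)^\varepsilon$ for $j<i$, and does not
satisfy $\varphi(x,c_i)^\varepsilon$. For $i=1$, neither sequence is
indiscernible over $x$.
\end{proof}

Theorem \ref{the:line} therefore follows from the next proposition.

\begin{prop}\label{pro:step}
If there is an $N$-configuration, then there is an $(N+1)$-configuration.
\end{prop}

Fix an $N$-configuration and add $c_1,\dots,c_N$ to $A$. Let $D\subseteq D_0$ be
a finite conjunction of formulas of $\pi$. We will prove:
\begin{itemize}
\item[$(\dagger)$] For every $n$ there are $b$, $\varepsilon\in\{0,1\}$ and
$y^1,\dots,y^n\in D$ with the following two properties. Any two of the $y^t$ are
separated by a point of $D\cap C_i$ for each $i\le N$, and by a point of
$D\cap M_N\cap\varphi(x,b)^{1-\varepsilon}$. For each $s\le n$, some
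$x\in D\cap M_N\cap\varphi(x,b)^{\varepsilon}$ satisfies $\varphi(x,y^t)$ iff
$t>s$.
\end{itemize}
Letting $D$ and $n$ vary, compactness and Ramsey's theorem turn $(\dagger)$ into
an $(N+1)$-configuration with $c_{N+1}=b$.

\subsection{A definable directed graph}

By Definition \ref{def:conf}(2) and NIP, the sequence $(a_t)$ is not totally
indiscernible over $A$. By Remark \ref{rem:order} we may assume that a formula
$\theta$ over $A$ orders it. Discard $a_0$ and $a_1$, and put
\[
L=(a_t)_{t<0},\quad J=(a_t)_{0<t<1},\quad R=(a_t)_{t>1},\quad B=ALR,\quad
a=a_{1/2},\quad q=\tp(a/B).
\]
Write $y\ll y'$ if $L+y+y'+R$ is indiscernible over $A$. This is a complete type
over $B$.

Let $X_0$ be the set of $x\models\pi$ in $M_N$ such that $\varphi(x,-)$ is false
on $L$ and true on $R$. Suppose that $y\ll y'$. No $x\in X_0$ satisfies
$\varphi(x,y)\wedge\neg\varphi(x,y')$, because $L+y$ and $y'+R$ are mutually
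indiscernible and $\pi$ is dp-minimal. On the other hand, some $x\in X_0$
satisfies $\neg\varphi(x,y)\wedge\varphi(x,y')$, by Definition
\ref{def:conf}(2). By compactness there is a $B$-definable set $X$, with
$X_0\subseteq X\subseteq D\cap M_N$, such that the sets
\[
F_y=\{x\in X:\varphi(x,y)\}
\]
satisfy $F_y\subsetneq F_{y'}$ whenever $y\ll y'$.

For $1\le i\le N$, let $f_i(y)$ be the canonical parameter of
$\{x\in D\cap C_i:\varphi(x,y)\}$. Define
\[
y<y'\iff F_y\subsetneq F_{y'}\text{ and }f_i(y)\ne f_i(y')\text{ for all }i\le N.
\]
This relation is $B$-definable and asymmetric, and $y\ll y'$ implies $y<y'$. A
\emph{weak path} is a sequence $y_0,\dots,y_n$ such that $y_i<y_{i+1}$ fails for
every $i$.

\begin{lem}\label{lem:nopath}
There is a $B$-definable set $Y$, with $q(\Cc)\subseteq Y\subseteq D$, such that
for $0<s<t<1$ there is no weak path in $Y$ from $a_s$ to $a_t$.
\end{lem}

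\begin{proof}
For $y\models q$ let $r(y)=\sup\{t:\theta(a_t,y)\}\in[0,1]$. Choose irrationals
$\alpha<r(y)<\beta$ and cut the sequence at $\alpha$ and $\beta$. The middle
piece is not indiscernible over $Ay$. By Lemma \ref{lem:three}, the outer pieces
are mutually indiscernible over $Ay$. Letting $\alpha$ and $\beta$ tend to
$r(y)$, the same holds for $(a_t)_{t<r(y)}$ and $(a_t)_{t>r(y)}$. These contain
$L$ and $R$ respectively, and $y\models q$. Hence
\[
(a_t)_{t<r(y)}+y+(a_t)_{t>r(y)}
\]
is indiscernible over $A$. Now let $y'\models q$ with $r(y)<r(y')$. The same
argument, applied to $y'$ and the displayed sequence, gives $y\ll y'$.

It follows that for $0<s<t<1$ and all $y,y'\models q$,
\begin{equation}\tag{$*$}\label{star}
a_s<y\quad\text{or}\quad y'<a_t\quad\text{or}\quad y<y'.
\end{equation}
Indeed, if the first two fail, then $r(y)\le s<t\le r(y')$. By compactness,
\eqref{star} holds for one pair $s<t$ and all $y,y'$ in some $Y\in q$ with
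$Y\subseteq D$. Since $J$ is indiscernible over $B$, it then holds for all such
pairs.

Let $Y_s=\{y\in Y:\neg(a_s<y)\}$. Suppose that $y\in Y_s$, $y'\in Y$ and
$\neg(y<y')$. Then \eqref{star} gives $y'<a_u$, and hence $y'\in Y_u$, for all
$s<u<1$. Since $a_s\in Y_s$ and the index set is dense, every weak path from
$a_s$ stays in $Y_u$ for each such $u$. But $a_t\notin Y_u$ when $u<t$.
\end{proof}

Define a directed graph on $Y$ by
\[
y\to y'\iff\neg(F_y\subsetneq F_{y'}).
\]
Between any two vertices there is an arc in at least one direction, and every
directed path is a weak path. Let $d(y,y')\in\omega\cup\{\infty\}$ be the length
of a shortest directed path from $y$ to $y'$. Thus $d(y,y')\ge2$ iff
$F_y\subsetneq F_{y'}$.

Put $\rho(y,y')=\max(d(y,y'),d(y',y))$. The \emph{components} are the classes of
the relation $\rho<\infty$. For vertices in different components, one of the two
distances is $\infty$ and the other is $1$, so the components are linearly
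ordered. By Lemma \ref{lem:nopath}, the elements of $J$ lie in distinct
components.

Let $K$ be the component of $a$. The balls
$\Ball_r(y)=\{y'\in Y:\rho(y,y')\le r\}$ are definable. Let $G$ be the setwise
stabilizer of $K$ in $\Aut(\Cc/B)$. An automorphism over $B$ which sends some
element of $K$ into $K$ belongs to $G$.

\begin{lem}\label{lem:reverse}
If $d(u,v)\ge2$ and $d(v,w)\ge2$, then $d(u,w)\ge d(u,v)+d(v,w)-3$.
\end{lem}

\begin{proof}
We may assume that $k=d(u,w)$ is finite. Let $v_0,\dots,v_k$ be a shortest path
from $u$ to $w$. Since $w\to v$, the number $\ell=d(u,v)$ is finite. Put
$i=\min(k,\ell-2)$. There is no arc from $v_i$ to $v$, so $v\to v_i$ and
$d(v,w)\le1+k-i$. As $d(v,w)\ge2$, we have $i\ne k$, so $i=\ell-2$.
\end{proof}

\subsection{Consequences of having no line}

We now use \eqref{H} three times.

\begin{lem}\label{lem:cocompact}
There are $g\in G$ and $r_0<\omega$ such that $d(a,g^ka)\ge k+3$ for $k\ge1$,
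and $K=\bigcup_{k\in\Z}\Ball_{r_0}(g^ka)$.
\end{lem}

\begin{proof}
Suppose that $d(y,y')\le3$ for all realizations $y,y'$ of $q$ in a common
component. Then ``$d(y',y)\le3$'' is a line on $q(\Cc)$, contrary to \eqref{H}.
So there is $g\in G$ with $\delta=d(a,ga)\ge4$. By Lemma \ref{lem:reverse},
$d(a,g^ka)\ge k+3$.

Let $v\in K$. By the triangle inequality, $d(g^{-k}a,v)$ and $d(v,g^ka)$ tend to
infinity with $k$. In particular $g^ka\to v$ for large $k$. So for some $k$ we
have $d(g^ka,v)\ge2$ and $d(g^{k+1}a,v)\le1$. Then $v\to g^ka$ and
$d(g^ka,v)\le\delta+1$. Take $r_0=\delta+1$.
\end{proof}

Note that each ball in $K$ meets only finitely many of the balls
$\Ball_{r_0}(g^ka)$.

\begin{lem}\label{lem:variation}
Let $f$ be a $B$-definable function on $Y$. Suppose that whenever $f(y)=f(y')$,
there is a weak path in $Y$ from $y$ to $y'$. Then for every $y_0\in K$, the
function $f$ takes infinitely many values on the realizations of $\tp(y_0/B)$ in
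$\Ball_2(y_0)$.
\end{lem}

\begin{proof}
Suppose not. By compactness there are $k$ and a $B$-definable set
$Y'\subseteq Y$ containing $y_0$ such that, for every $y\in Y'$, the function
$f$ takes at most $k$ values on $Y'\cap\Ball_2(y)$. For $e\in f(Y')$ let
\[
H_e=\bigcup\{F_y:y\in Y',\ f(y)=e\}.
\]

Fix $e$. For each $e'$ such that $H_{e'}$ is incomparable with $H_e$, choose
$y_{e'}\in Y'$ with $f(y_{e'})=e'$ and $F_{y_{e'}}\not\subseteq H_e$. Given two
such values $e',e''$, there is $y\in Y'$ with $f(y)=e$ and
$F_y\not\subseteq H_{e''}$. Then $y_{e'}\to y\to y_{e''}$. By symmetry,
$\rho(y_{e'},y_{e''})\le2$. So there are at most $k$ such values $e'$.

For $0<t<1$, conjugate $y_0$ over $B$ to some $y_t\in Y'$ in the component of
$a_t$. Let $s<u<t$. If $f(y)=f(y_s)$, then $y<y_u$, since otherwise there would
be a weak path from $a_s$ to $a_u$. Hence
\[
H_{f(y_s)}\subseteq F_{y_u}\subsetneq F_{y_t}\subseteq H_{f(y_t)}.
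\]
So Lemma \ref{lem:incomparable} gives a line on the family of the $H_e$. It
pulls back to a line on $Y'$, contrary to \eqref{H}.
\end{proof}

The lemma applies to each $f_i$. It also applies to the function sending $y$ to
the canonical parameter of
\[
R_n(y)=\{y'\in Y:d(y,y')\le n\}.
\]

For a global type $z(y)$ which contains a ball of $K$, put
$F_z=\{x\in X:\varphi(x,y)\in z\}$. These sets need not be definable, so the
next lemma requires a different argument.

\begin{lem}\label{lem:integer}
Let $\mathcal Z$ be a nonempty $G$-invariant set of global types, each
containing a ball of $K$. Then for some ball, the types $z\in\mathcal Z$ which
contain it give infinitely many sets $F_z$.
\end{lem}

\begin{proof}
Suppose not. For $y\in K$ let
$\mathcal E(y)=\{F_z:z\in\mathcal Z,\ F_z\subseteq F_y\}$.

Each $z\in\mathcal Z$ contains $\Ball_{r_0}(g^ka)$ for some $k$. Let $y$ range
over a fixed ball. If $k$ is sufficiently negative, then $F_z\subseteq F_y$. If
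$k$ is sufficiently large, then $F_y\subsetneq F_w\subseteq F_z$ for some
$w\in K$. Both thresholds depend only on the fixed ball. Therefore
\[
h(y,y')=|\mathcal E(y')\setminus\mathcal E(y)|-|\mathcal E(y)\setminus\mathcal E(y')|
\]
is a well-defined integer for $y,y'\in K$. The function $h$ is $G$-invariant and
satisfies $h(y,y'')=h(y,y')+h(y',y'')$. For every $r$, it is bounded on the
pairs with $\rho\le r$, as we may translate such a pair into a fixed ball.

For large $k$ we have $\mathcal E(g^{-k}a)\subsetneq\mathcal E(g^ka)$, so
$h(a,ga)\ge1$. Suppose that $y\in\Ball_{r_0}(g^ia)$ and
$y'\in\Ball_{r_0}(g^ja)$. Then $h(y,y')$ differs from $(j-i)\,h(a,ga)$ by a
bounded amount, and if $d(y,y')$ is large then $j-i$ is large and positive. So
there is $r\ge1$ such that
\[
d(y,y')>r\implies h(y,y')\ge1\qquad(y,y'\in K).
\]
Choose $n\ge1$ greater than $|h|$ on all pairs with $\rho\le r$.

By conjugation, extend $h$ to every component meeting $q(\Cc)$. For
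$y,y'\models q$, put $y\prec y'$ if either $d(y,y')=\infty$, or $y,y'$ lie in
one component and $h(y,y')>0$. This is the strict part of a total preorder with
infinitely many classes. We show that it is relatively definable.

Given $y,y'\models q$, take any $y_0,\dots,y_n$ with $y_iy_{i+1}\equiv_Byy'$ for
all $i<n$. We claim that
\[
y\prec y'\iff d(y_0,y_n)>r.
\]
If $y,y'$ lie in different components, this holds because the components are
linearly ordered. Otherwise $h(y_0,y_n)=n\,h(y,y')$. If this is at most $0$,
then $d(y_0,y_n)\le r$. If it is positive, then it is at least $n$, so
$\rho(y_0,y_n)>r$. Moreover $d(y_n,y_0)\le r$, as $h(y_n,y_0)<0$. Hence
$d(y_0,y_n)>r$, which proves the claim.

Such a chain always exists, so both $\prec$ and its complement are
type-definable in $q(\Cc)^2$. Thus $q(\Cc)$ carries a line, contrary to
\eqref{H}.
\end{proof}

\subsection{Finding a new cell}\label{sec:split}

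A \emph{geodesic} is a tuple $(y_0,\dots,y_m)$ in $Y$ which forms a directed
path with $d(y_0,y_m)=m$. Let $O$ be a definable set of $(m+1)$-tuples. A point
$x\in X$ is \emph{active at $j$} in $O$ if it separates the $j$-th coordinates
of two tuples in $O$. We call $O$ \emph{good} if for every $j<m$, some $x\in X$
is active at both $j$ and $j+1$. Supersets of good sets are good.

\begin{lem}\label{lem:good}
For some $m\ge8$ there is a global type $\tau(y_0,\dots,y_m)$ which says that
its variables form a geodesic in some ball of $K$, and all of whose formulas are
good.
\end{lem}

\begin{proof}
Let $n=11$. By Lemma \ref{lem:variation} and Ramsey's theorem, there are
arbitrarily long finite sequences $(b_s)$ in $\Ball_2(a)$ such that
$R_n(b_t)\not\subseteq R_n(b_s)$ for $s<t$. For $s<t$, choose a geodesic
$\gamma^{s,t}$ from $b_t$ to a vertex of $R_n(b_t)\setminus R_n(b_s)$. Since
$d(b_s,b_t)\le4$, its length is between $8$ and $11$. Its last vertex has an arc
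to $b_s$, so it lies in $\Ball_{n+3}(a)$.

Partition the geodesics of these lengths in $\Ball_{n+3}(a)$ into finitely many
definable sets, each consisting of geodesics of a single length. We show that
some part is good. By Ramsey's theorem there are $r<s<t<u$ such that
\[
(y_j)_j=\gamma^{r,s},\qquad(y'_j)_j=\gamma^{s,t},\qquad(y''_j)_j=\gamma^{t,u}
\]
lie in the same part $O$. Let $m$ be their length, and let $j<m$.

There is no arc $y_j\to y'_{j+1}$, since otherwise $y'_m\in R_n(b_s)$. In the
same way there is no arc $y'_j\to y''_{j+1}$. Hence
\[
F_{y_j}\subseteq F_{y'_{j+1}}\qquad\text{and}\qquad F_{y'_j}\subseteq F_{y''_{j+1}}.
\]
The sets $F_{y'_j}$ and $F_{y'_{j+1}}$ are distinct, as otherwise
$\gamma^{s,t}$ could be shortened. Since $y'_j\to y'_{j+1}$, there is
$x\in F_{y'_j}\setminus F_{y'_{j+1}}$. This $x$ separates $y_j$ from $y'_j$, and
$y'_{j+1}$ from $y''_{j+1}$. So $O$ is good.

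It follows that for some $m$ between $8$ and $11$, the geodesics of length $m$
in $\Ball_{n+3}(a)$ are not covered by finitely many sets which are not good.
Compactness now gives $\tau$.
\end{proof}

Fix $m$, and let $\Omega$ be the space of all types as in Lemma \ref{lem:good}.
A \emph{bounded part} of $\Omega$ is the set of its members which contain
``$y_0\in\Ball_r(a)$'' for a given $r$. Bounded parts are compact and open. The
vertices of a geodesic are at $\rho$-distance at most $m$ from each other, so
bounding any one coordinate bounds them all.

The group $G$ acts on $\Omega$. By Lemma \ref{lem:cocompact}, every orbit meets
one fixed bounded part. So by Zorn's lemma there is a minimal nonempty closed
$G$-invariant set $\Omega_0\subseteq\Omega$. By minimality, the translates of
any nonempty open subset of $\Omega_0$ cover $\Omega_0$. Hence finitely many of
them cover any bounded part of $\Omega_0$. We write $\tau_j$ for the restriction
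of $\tau$ to the variable $y_j$.

\begin{lem}\label{lem:minimal}
Let $j\le m$.
\begin{enumerate}
\item No $\tau\in\Omega_0$ contains a formula $f_i(y_j)=e$, where $1\le i\le N$.
\item On no nonempty open subset of $\Omega_0$ is the map
$\tau\mapsto F_{\tau_j}$ constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\tau$ contains $f_i(y_j)=e$. This formula defines a nonempty
open subset of $\Omega_0$. So on each bounded part of $\Omega_0$ only finitely
many values are assigned to $f_i(y_j)$. Choose $y\in K$ with $f_i(y)=e$. Every
realization of $\tp(y/B)$ in $\Ball_2(y)$ has the form $\sigma y$ with
$\sigma\in G$. For such $\sigma$, the type $\sigma\tau$ lies in a fixed bounded
part and contains $f_i(y_j)=f_i(\sigma y)$. So $f_i(\sigma y)$ takes finitely
many values, contradicting Lemma \ref{lem:variation}.

(2) Otherwise $F_{\tau_j}$ takes finitely many values on each bounded part of
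$\Omega_0$. This contradicts Lemma \ref{lem:integer} for
$\mathcal Z=\{\tau_j:\tau\in\Omega_0\}$.
\end{proof}

For $b\in K$ and $\varepsilon\in\{0,1\}$, let
$X_b^\varepsilon=X\cap\varphi(x,b)^\varepsilon$. Let $\kappa_b^\varepsilon(y)$
be the canonical parameter of $F_y\cap X_b^\varepsilon$. We say that $\tau$ is
\emph{$(j,b)$-split} if it contains no formula $\kappa_b^\varepsilon(y_j)=e$,
for either value of $\varepsilon$. This is a closed condition.

\begin{lem}\label{lem:split}
There are $j\le m$, $b\in K$ and a nonempty open set $U\subseteq\Omega_0$ all of
whose members are $(j,b)$-split.
\end{lem}

\begin{proof}
Take any member of $\Omega_0$. For a suitable $b_0=g^{-k}a$, it contains
formulas
\[
d(b_0,y_0)=\ell,\qquad d(b_0,y_m)=\ell'
\]
with $\ell\ge2$. By Lemma \ref{lem:reverse}, $\ell'\ge\ell+m-3\ge\ell+4$. Choose
$b\in K$ with $d(b_0,b)=\ell+2$. The two displayed formulas exclude the arcs
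$y_0\to b$ and $b\to y_m$. So they imply
\[
F_{y_0}\subseteq F_b\subseteq F_{y_m}.
\]

Suppose that for every $j$, the set of $(j,b)$-split types has empty interior in
$\Omega_0$. Then some $\tau\in\Omega_0$ contains the two formulas and is not
$(j,b)$-split for any $j$. Choose $O\in\tau$ which implies the two formulas and,
for each $j$, fixes the value of $\kappa_b^{1-\varepsilon_j}(y_j)$ for some
$\varepsilon_j\in\{0,1\}$. Every point active at $j$ in $O$ then lies in
$X_b^{\varepsilon_j}$.

Since $O$ is good, there are active points at every $j$, and
$\varepsilon_0=\varepsilon_1=\dots=\varepsilon_m$. But a point active at $0$
belongs to some $F_{y_0}$, and hence to $F_b$. A point active at $m$ lies
outside some $F_{y_m}$, and hence outside $F_b$. So $\varepsilon_0=1$ and
$\varepsilon_m=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of $(\dagger)$]
Take $j$, $b$ and $U$ from Lemma \ref{lem:split}. By Lemma \ref{lem:minimal}(2),
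every nonempty open subset of $U$ is divided into two nonempty open sets by some
formula $\varphi(x,y_j)$ with $x\in X$. So Fact \ref{fac:tree} applies to the
relation ``$\varphi(x,y_j)\in\tau$'' on $X\times U$. By the pigeonhole
principle, for every $n$ there are $\varepsilon$, points
$x_1,\dots,x_n\in X_b^\varepsilon$ and types $\tau^1,\dots,\tau^n\in U$ such
that
\[
\varphi(x_s,y_j)\in\tau^t\iff s<t.
\]

None of the types $\tau^t$ fixes the value of $f_1(y_j),\dots,f_N(y_j)$ or
$\kappa_b^{1-\varepsilon}(y_j)$. So we can choose $y^1,\dots,y^n\in Y$ one after
another, such that $y^t$ agrees with $\tau^t_j$ on $x_1,\dots,x_n$, and each of
these $N+1$ functions takes distinct values at $y^1,\dots,y^n$. Since
$X\subseteq D\cap M_N$ and $Y\subseteq D$, this is $(\dagger)$.
\end{proof}

This completes the proofs of Proposition \ref{pro:step} and Theorem
\ref{the:line}.

\subsection{Some applications}

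\begin{cor}\label{cor:preservation}
Suppose that $T$ interprets no infinite linear order. If $p\in S(B)$ is
dp-minimal and does not fork over $A\subseteq B$, then $p\rest A$ is stable and
dp-minimal.
\end{cor}

\begin{proof}
By Theorem \ref{the:line}, $p$ is stable. Now apply Fact \ref{fac:stable}.
\end{proof}

The counterexample in \cite{EK} is a $1$-type in an inp-minimal theory. Every
example of this kind needs a linear order.

\begin{cor}
Let $T$ be inp-minimal. Suppose that $p\in S_1(B)$ is NIP and does not fork over
$A\subseteq B$, and that $p\rest A$ has IP. Then $T$ interprets an infinite
linear order.
\end{cor}

\begin{proof}
We recall the standard argument that $p$ is dp-minimal. If not, there is an
ict-pattern of depth $2$ in $p$ with mutually indiscernible rows. Replace each
row $\psi(x,b_i)$ by $\psi(x,b_{2i})\wedge\neg\psi(x,b_{2i+1})$. As $p$ is NIP,
each new row is inconsistent with $p$. So it is $k$-inconsistent, for some $k$,
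after conjoining a formula of $p$. This is an inp-pattern of depth $2$, a
contradiction. Now apply Corollary \ref{cor:preservation}.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we prove Theorem A. The structure is a bundle of models of a
given theory, together with a family of sections. The image of one section meets
each fibre in a single point, and it will turn out to be simple whatever the
fibres are.

\subsection{A general construction}

Let $\Ll_0$ be a finite relational language. Let $\Kk_0$ be a Fra\"iss\'e class
of finite $\Ll_0$-structures with an infinite limit, and let $T_0$ be the theory
of the limit. We allow empty structures.

The language $\Ll$ has three sorts: a base $W$, a total space $P$ and a sort $S$
of sections. It has function symbols
\[
\pr:P\to W,\qquad\ev:W\times S\to P,
\]
and it has the relation symbols of $\Ll_0$ on $P$. Write $P_w=\pr^{-1}(w)$. Let
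$\Kk$ be the class of finite $\Ll$-structures such that:
\begin{enumerate}
\item $\ev(w,c)\in P_w$ for all $w\in W$ and $c\in S$;
\item the relations of $\Ll_0$ hold only of tuples lying in a single fibre;
\item every fibre $P_w$ belongs to $\Kk_0$.
\end{enumerate}

\begin{prop}
$\Kk$ is a uniformly locally finite Fra\"iss\'e class.
\end{prop}

\begin{proof}
The class is hereditary. A structure generated by $n$ elements has at most $n$
base points and at most $n$ sections, and so at most $3n+n^2$ elements.

Let $E_1,E_2\in\Kk$ have intersection $E_0$. We construct an amalgam with base
$W(E_1)\cup W(E_2)$ and sections $S(E_1)\cup S(E_2)$. Over $w\in W(E_0)$,
amalgamate the two fibres in $\Kk_0$ over the fibre of $E_0$. This defines
$\ev(w,c)$ for every section $c$. Over $w\in W(E_i)\setminus W(E_0)$, keep the
fibre of $E_i$, adding a point if it is empty. Let the sections outside $E_i$
take arbitrary values in this fibre. Joint embedding is the case where $E_0$ is
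empty.
\end{proof}

Let $T$ be the theory of the limit of $\Kk$. It is $\omega$-categorical and has
quantifier elimination \cite[Theorem 7.4.1]{Ho}. In a member of $\Kk$, any fibre
can be replaced by an extension of it in $\Kk_0$. It follows that every fibre of
a model of $T$ is a model of $T_0$.

\begin{rk}\label{rem:types}
Let $E$ be a substructure of $\Cc$, and let $w\in W\setminus E$. By quantifier
elimination, $\tp(w/E)$ is determined by the map $c\mapsto\ev(w,c)$ on $S(E)$,
up to isomorphism of its image as an $\Ll_0$-structure. Note also that the
substructure generated by a set contains no sections other than those in the
set.
\end{rk}

\begin{lem}\label{lem:base}
Let $(b_i)_{i<\omega}$ be an indiscernible sequence of finite tuples. If
$\psi(w,b_0)$ has infinitely many solutions in $W$, then
$\{\psi(w,b_i):i<\omega\}$ is consistent.
\end{lem}

\begin{proof}
We may assume that $b_i$ enumerates a finite substructure $E_i$ without
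repetitions. By indiscernibility, the sets $S(E_i)$ have a constant pairwise
intersection $S^*$, and the elements of $S^*$ occupy the same positions in every
$b_i$.

Choose a solution $w_0\notin E_0$ of $\psi(w,b_0)$. Let $V\in\Kk_0$ be the image
of $S(E_0)$ under $e_0(c)=\ev(w_0,c)$. The enumerations transport $e_0$ to maps
$e_i:S(E_i)\to V$, and these agree on $S^*$.

Fix $n$, and amalgamate $n$ copies of $V$ over $e_0(S^*)$ to obtain
$V'\in\Kk_0$. Sending $S(E_i)$ to the $i$-th copy by $e_i$ gives a well-defined
map
\[
e:\bigcup_{i<n}S(E_i)\to V'.
\]
Let $E$ be the substructure generated by $E_0,\dots,E_{n-1}$. Its set of
sections is the domain of $e$. Add to $E$ a new base point $w$ with fibre $V'$,
and put $\ev(w,c)=e(c)$. The result is in $\Kk$, so it embeds into $\Cc$ over
$E$. By Remark \ref{rem:types}, the image of $w$ satisfies $\psi(w,b_i)$ for all
$i<n$.
\end{proof}

For $c\in S$, let $P^c=\{x\in P:x=\ev(\pr(x),c)\}$ be the image of the section
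$c$.

\begin{prop}\label{pro:section}
The formula $x\in P^c$ is simple. Moreover, every definable subset of $P^c$
which divides over $c$ is finite.
\end{prop}

\begin{proof}
The map $w\mapsto\ev(w,c)$ is a $c$-definable bijection from $W$ onto $P^c$. So
the second assertion follows from Lemma \ref{lem:base}.

Suppose that $\varphi$, $k$ and $(b_\eta)$ witness that $P^c$ is not simple.
Each of the sets $\varphi(x,b_{\langle i\rangle})\cap P^c$ meets every member of
an infinite $k$-inconsistent family, so it is infinite. These sets are
themselves $k$-inconsistent. Extracting a $c$-indiscernible sequence from
$(b_{\langle i\rangle})_{i<\omega}$ preserves both properties, and this
contradicts the second assertion.
\end{proof}

\subsection{The type $p_A$}

Fix a complete type $r(x,x')$ of $T_0$ which implies $x\ne x'$. For a small set
$A$, let $p_A(x)$ be the following set of formulas over $\Cc$, in a variable of
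sort $P$:
\begin{itemize}
\item $\pr(x)\ne w$, for all $w\in W(\Cc)$;
\item $\ev(\pr(x),c)=x$, for all $c\in S(\Cc)\setminus A$;
\item $\ev(\pr(x),c)=\ev(\pr(x),c')$ and $r(x,\ev(\pr(x),c))$, for all
$c,c'\in S\cap A$;
\item the restriction of $r$ to the variable $x$.
\end{itemize}
Thus $x$ lies in a new fibre. The sections in $A$ all pass through one other
point of that fibre, and all remaining sections pass through $x$.

\begin{theo}\label{the:example}
The formulas $p_A$ determine a complete global type with the following
properties.
\begin{enumerate}
\item It is $A$-invariant, and so it does not fork over $A$. If $A=\emptyset$,
it is definable over $\emptyset$.
\item Its restriction to any $c\in S\setminus A$ is simple.
\item For every small set $E\subseteq W\cup P$, there are $w\in W$ and
$x'\in P_w$ such that the set
\[
Z=\{x\in P_w:r(x,x')\}
\]
is nonempty and consists of realizations of $p_A\rest AE$.
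\end{enumerate}
\end{theo}

\begin{proof}
The formulas describe completely an extension of $\Cc$ by one base point, whose
fibre has one or two elements. All finite substructures of this extension are in
$\Kk$. By quantifier elimination, $p_A$ is consistent and complete. Part (1) is
clear from the description. Part (2) follows from Proposition
\ref{pro:section}, because $p_A$ contains $x\in P^c$.

For (3), let $x_0\models p_A\rest AE$ and $w=\pr(x_0)$. If $A$ contains a
section $c$, let $x'=\ev(w,c)$. Otherwise let $x'\in P_w$ be any point with
$r(x_0,x')$. Let $E'$ be the substructure generated by $AE$. Then $w\notin E'$
and $S(E')=S\cap A$. For any $x\in Z$, the substructure generated by $x$ over
$E'$ adds to $E'$ only $w$, $x$ and, if $S\cap A\ne\emptyset$, the point $x'$.
So all elements of $Z$ have the same quantifier-free type over $E'$ as $x_0$.
\end{proof}

\begin{cor}\label{cor:simple}
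Theorem A holds.
\end{cor}

\begin{proof}
A Morley sequence $I$ generated by $p_A$ consists of elements of $P$, so Theorem
\ref{the:example}(3) applies with $E=I$.

Let $\Kk_0$ be the class of finite linear orders, and let $r$ say $x<x'$. Then
$Z$ is a dense linear order. So $p_A\rest AI$ has SOP, and in particular it is
not simple.

Now let $\Kk_0$ be the class of finite triangle-free graphs, and let $r$ say
that $x$ and $x'$ are distinct and not adjacent. Then $Z$ is again a model of
the theory of the generic triangle-free graph. This theory has TP$_2$ in a
single variable \cite{Ch}, so $p_A\rest AI$ has TP$_2$.

In both cases $p_A$ is simple and $A$-invariant, by Theorem \ref{the:example}.
\end{proof}

\begin{rk}
The theory $T$ has TP$_2$ for every choice of $\Kk_0$. This is witnessed by the
formula $\ev(w,c)=x$ in the variable $c$, with one fibre for each row. The type
$p_A$ has IP, so there is no conflict with the theorem of \cite{EK} on Morley
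sequences. The two examples differ in what the Morley sequence can see. In
\cite{EK}, one realization of the type singles out a chain containing the type.
Here the simple sets containing the type are named by sections, and no set of
realizations of $p_A$ generates a section.
\end{rk}

\section{Open questions}\label{sec:open}

Our proof of Theorem \ref{the:line} uses dp-minimality in two places: to
construct the directed graph, and to bound the length of configurations. The
second use has no direct analogue in higher rank, since already in the real
plane a family of lines varies in infinitely many disjoint strips.

\begin{que}
Let $T$ be an arbitrary theory which interprets no infinite linear order. Is NIP
preserved by non-forking restrictions in $T$?
\end{que}

Neither the theory of Section \ref{sec:examples} nor the trees of \cite{EK} are
rosy. In our example, the equivalence relations $\ev(w,c)=\ev(w,c')$ on $S$ give
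infinite equivalence relation rank. So Simon's question has a counterpart for
simple types.

\begin{que}
Let $T$ be rosy, and let $p\in S(B)$ be simple and not fork over $A$. Is
$p\rest A$ simple?
\end{que}

Finally, it would be natural to strengthen Theorem B from linear orders to
trees.

\begin{que}
Suppose that $p\in S(B)$ is dp-minimal and does not fork over $A$, and that
$p\rest A$ is not dp-minimal. Must $T$ interpret a tree with infinite chains and
infinite antichains? Must $T$ fail to be rosy?
\end{que}

\begin{thebibliography}{ACP14}

\bibitem[ACP14]{ACP}
H.~Adler, E.~Casanovas and A.~Pillay.
Generic stability and stability.
\emph{J. Symb. Log.}, 79(1):179--185, 2014.

\bibitem[Che14]{Ch}
A.~Chernikov.
Theories without the tree property of the second kind.
\emph{Ann. Pure Appl. Logic}, 165(2):695--723, 2014.

\bibitem[CR16]{CR}
A.~Chernikov and N.~Ramsey.
On model-theoretic tree properties.
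\emph{J. Math. Log.}, 16(2), 2016.

\bibitem[EK21]{EK}
P.~A. Estevan and I.~Kaplan.
Non-forking and preservation of NIP and dp-rank.
\emph{Ann. Pure Appl. Logic}, 172, 2021.

\bibitem[GL13]{GL}
V.~Guingona and M.~C. Laskowski.
On VC-minimal theories and variants.
\emph{Arch. Math. Logic}, 52, 2013. arXiv:1110.4274.

\bibitem[HO10a]{HOstable}
A.~Hasson and A.~Onshuus.
Stable types in rosy theories.
\emph{J. Symb. Log.}, 75(4):1211--1230, 2010.

\bibitem[HO10b]{HOomin}
A.~Hasson and A.~Onshuus.
Unstable structures definable in o-minimal theories.
\emph{Selecta Math.}, 16, 2010. arXiv:0704.3844.

\bibitem[Hod93]{Ho}
W.~Hodges.
\emph{Model theory}.
Cambridge University Press, 1993.

\bibitem[New09]{New}
L.~Newelski.
Topological dynamics of definable group actions.
\emph{J. Symb. Log.}, 74(1):50--72, 2009.

\bibitem[Sim15]{Sim}
P.~Simon.
\emph{A guide to NIP theories}.
Lecture Notes in Logic 44, Cambridge University Press, 2015.

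\bibitem[Sim20]{SimAmalg}
P.~Simon.
On amalgamation in NTP$_2$ theories and generically simple generics.
\emph{Notre Dame J. Form. Log.}, 61(2), 2020.

\bibitem[Sim21]{SimLin}
P.~Simon.
Linear orders in NIP structures.
\emph{Adv. Math.}, 393, 2021. arXiv:1807.07949.

\end{thebibliography}

\end{document}
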